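\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sltwo}{\mathrm{sl}(2,\C)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Four symmetry classes of plane partitions\\ from the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg enumerated four symmetry classes of plane partitions (unrestricted,
cyclically symmetric, transpose-complement, and cyclically symmetric
transpose-complement) by locating their Kasteleyn matrices in representations
of $\sltwo$. We give a simpler proof of his theorem and of the four
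enumerations. Each Kasteleyn determinant is a quotient of determinants of
diagonal and triangular operators on binary forms, and the binomial theorem
supplies the diagonal entries. One calculation covers the four classes and
gives one formula for all of them.
\end{abstract}

Plane partitions in a box fall into ten symmetry classes, each counted by a
product formula \cite{Stanley,Krattenthaler}. Four of the classes are
described by matchings of planar bipartite graphs, and hence by determinants:
the unrestricted plane partitions (PP's), the cyclically symmetric ones
(CSPP's), the transpose-complement ones (TCPP's), and those with both
symmetries (CSTCPP's). Their formulas are due, in that order, to MacMahon
\cite{MacMahon}, Andrews \cite{Andrews}, Proctor \cite{Proctor}, and Mills,
Robbins, and Rumsey \cite{MRR87}.

Kuperberg \cite{Kuperberg:roof} gave a common proof by identifying each of the
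four matrices with a block $\alpha(X)|_{-1}$ of the raising operator in a
representation of $\sltwo$. He finds the square of the determinant from
complete reducibility and a character calculation, divides out the weight of a
matching, and simplifies a quotient of triple products. Each symmetric class
needs a further character calculation, and the last of these is not written
out.

In this paper we evaluate the determinants without decomposing any
representation. In a suitable basis, $X$ is multiplication by $x+y+z$, so its
cokernel can be studied by setting $x+y+z=0$. What remains is a question about
binary forms, and it becomes triangular in coordinates that diagonalize the
rotation.

To state the result, let $\rho$ be rotation and $\sigma$
transpose-complementation, let $G$ be one of the four groups below, and let
$N_G(a,b,c)$ be the number of $G$-invariant plane partitions in an
$a\times b\times c$ box. We attach three integers $p$, $r$, $e$ to each class:
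\[
\begin{array}{l|c|l|ccc}
\text{class} & G & \text{box} & p & r & e\\ \hline
\text{PP} & 1 & \text{arbitrary} & 1 & b & 1\\
\text{TCPP} & \langle\sigma\rangle & b=c,\ a\text{ even} & 1 & b & 2\\
\text{CSPP} & \langle\rho\rangle & a=b=c & 3 & 1 & 1\\
\text{CSTCPP} & \langle\rho,\sigma\rangle & a=b=c\text{ even} & 3 & 1 & 2
\end{array}
\]
Throughout, $a$, $b$, $c$ are positive integers, and
\[
n=a+b+c-1,\qquad \beta_j=\binom nj .
\]

\begin{theorem}\label{thm:main}
Let $\alpha$ be the tensor product of the irreducible representations of
$\sltwo$ of dimensions $b+c$, $a+c$, and $a+b$. Give it the product of any
weight bases of the factors, the same on factors that $G$ permutes. Let
$\alpha_G$ be the subrepresentation on which $G\subseteq S_3$ acts by the sign
character, with the basis of signed orbit sums. Then the block
$\alpha_G(X)|_{-1}$ from weight $-1$ to weight $1$ is a Kasteleyn-flat,
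weighted adjacency matrix of a graph $Z_G$ whose perfect matchings correspond
bijectively to the $G$-invariant plane partitions. If $m$ is the term that any
one matching contributes to the determinant, then
\begin{equation}\label{eq:main}
N_G(a,b,c)=\frac{\det\alpha_G(X)|_{-1}}{m}
=\prod_{i=0}^{a/e-1}\frac{\beta_{r+pi}}{\beta_{ei+e-1}} .
\end{equation}
\end{theorem}

This contains the main theorem of \cite{Kuperberg:roof}, which is the case
$G=1$, its extension there to the three other classes, and the four product
formulas. Section~\ref{sec:q} obtains the $q$-enumeration of PP's in the same
way. Like Kuperberg's method, ours does not reach the $q$-enumeration of CSPP's
\cite{MRR82}.

There are two other short routes to the cyclic classes, following earlier
simplifications by Andrews and Stanton \cite{AS}. Ciucu and Krattenthaler
\cite{CK} cut a triangular hole in the hexagon, apply the factorization theorem
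for matchings, and verify a two-parameter determinant formula by condensation;
they treat TCPP's by a separate argument. Rosengren \cite{Rosengren} evaluates
the CSPP determinant with Wilson and Meixner--Pollaczek polynomials. Both
methods yield a one-parameter generalization that we do not obtain. In return,
our proof needs no auxiliary regions, no special functions, and no formula
known in advance.

Sections~\ref{sec:perdet} and~\ref{sec:rep} contain known material, which we
include with proofs. The graphs $Z_G$ and their connection with $\sltwo$ are
Kuperberg's \cite{Kuperberg:perdet,Kuperberg:roof}, as is the study of
Kasteleyn cokernels \cite{Kuperberg:coker}. The description by multiplication
by $x+y+z$ is due to Li and Zanello \cite{LZ} (see also Cook and Nagel
\cite{CN}), and for the symmetric classes to Chen, Guo, Jin, and Liu
\cite{CGJL}. For $G=1$, our calculation is a form of the classical reduction of
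a binomial determinant to a Vandermonde determinant \cite{GV}. Sorting
exponents modulo $3$ to reach a Vandermonde-type determinant also recalls work
of Stroganov \cite{Stroganov} and Okada \cite{Okada} on alternating-sign
matrices. What we believe to be new is the uniform reduction and factorization
in Lemmas~\ref{lem:coker} and~\ref{lem:tri}.

\section{Preliminaries}

\subsection{Symmetries and tilings}

A \emph{plane partition} in an $a\times b\times c$ box is an order ideal in the
product of chains $[a]\times[b]\times[c]$, pictured as a stack of unit cubes.
The \emph{rotation} $\rho$ permutes the coordinates cyclically, and the
\emph{transposition} $\tau$ exchanges the last two. \emph{Complementation}
$\kappa$ takes the cubes missing from the stack and reflects them through the
center of the box. We put $\sigma=\kappa\tau$. A $\sigma$-invariant stack fills
exactly half of each row $[a]\times\{j\}\times\{b+1-j\}$, so nothing is lost by
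assuming that $a$ is even when $\sigma\in G$.

We use the standard dictionary between stacks and tilings
\cite{DT,Kuperberg:perdet}. Seen along the direction $(1,1,1)$, a plane
partition is a lozenge tiling of a hexagon with sides $a,b,c,a,b,c$. A tiling
is in turn a perfect matching of the honeycomb graph $Z=Z(a,b,c)$, whose
vertices are the unit triangles of the hexagon. Here $\rho$ becomes rotation by
$120^\circ$, and $\sigma$ becomes reflection in the line that bisects the two
sides of length $a$.

A weighting of a plane bipartite graph by non-zero numbers is
\emph{Kasteleyn-flat} if, around each bounded face, the two products of
alternate edge weights agree.

\subsection{Product formulas}

This subsection only translates \eqref{eq:main} into familiar forms
\cite{Stanley}. Since $\beta_j/\beta_h=h!\,(n-h)!/(j!\,(n-j)!)$, reordering the
factors gives
\begin{align*}
N_1(a,b,c)&=\prod_{i=0}^{a-1}\frac{i!\,(b+c+i)!}{(b+i)!\,(c+i)!},\\
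N_\sigma(2k,b,b)&=\prod_{i=0}^{k-1}\frac{(2i+1)!\,(2b+2i)!}{(b+2i)!\,(b+2i+1)!}
  =\prod_{1\le i<j\le b}\frac{2k+i+j-1}{i+j-1},\\
N_\rho(a,a,a)&=\prod_{i=0}^{a-1}\frac{i!\,(2a+i)!}{(3i+1)!^2}
  =\prod_{i=0}^{a-1}\frac{(3i+2)\,(3i)!}{(a+i)!},\\
N_{\rho,\sigma}(2k,2k,2k)&=\prod_{i=0}^{k-1}
  \frac{(2i+1)!\,(4k+2i)!}{(6i+1)!\,(6i+4)!}
  =\prod_{i=0}^{k-1}\frac{(3i+1)\,(2i)!\,(6i)!}{(4i)!\,(4i+1)!}.
\end{align*}
In each of the last three lines, the two products equal $1$ when $k$ or $a$ is
$0$, and they change by the same factor when it increases by one.

\section{The enumeration}

\subsection{The permanent-determinant method}\label{sec:perdet}

The hexagon is a triangle of side $n+1$ with corners of sides $a$, $b$, $c$ cut
off. Label the upward unit triangles by the monomials of degree $n$ in $x,y,z$
and the downward ones by the monomials of degree $n-1$, so that a downward
triangle $\mu$ is adjacent to $x\mu$, $y\mu$, and $z\mu$. The corners consist
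of the monomials in the ideal
\[
I=(x^{b+c},\,y^{a+c},\,z^{a+b}).
\]
The group $G$ permutes the variables: $\rho$ sends
$x\mapsto y\mapsto z\mapsto x$, and $\sigma$ exchanges $y$ and $z$. If
$\rho\in G$, then $n=3a-1$, so $\rho$ fixes no monomial of degree $n$ or $n-1$.

Put $Z_1=Z$, and let $Z_\rho$ be the quotient multigraph $Z/\rho$. Its
matchings are the $\rho$-invariant matchings of $Z$. If $\sigma\in G$, an
invariant matching must pair the vertices on each mirror among themselves.
There is exactly one way to do this: the vertices fixed by $\sigma$ are
$x^i(yz)^{\lfloor(n-i)/2\rfloor}$ with $0\le i<2b$, and since $n$ is odd, the
edges among them join $i=0$ to $i=1$, $i=2$ to $i=3$, and so on. Deleting the
mirrors leaves $|G|$ pieces, permuted simply transitively by $G$, with no edges
between them. Invariant matchings therefore correspond to matchings of one
piece $Z_G$. It consists of the vertices $x^iy^jz^k$ with $j>k$ if
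$G=\langle\sigma\rangle$, and with $i>j>k$ if $G=\langle\rho,\sigma\rangle$.

In all four cases $Z_G$, like $Z$, has equally many vertices of each color. Let
$K_G$ be its unweighted bipartite adjacency matrix.

\begin{proposition}[Kasteleyn \cite{Kasteleyn}, Percus \cite{Percus}]
\label{prop:sign}
All matchings of $Z_G$ contribute to $\det K_G$ with the same sign. Hence
$N_G=|\det K_G|$.
\end{proposition}

\begin{proof}
The graph $Z_G$ is the part of the honeycomb in a convex region, or the
quotient of $Z$ by rotation about a face. So the inside of any cycle is divided
into hexagons and possibly a $2$-gon, all of length $2\bmod 4$. Suppose that a
cycle of length $2k$ encloses $v$ vertices, $\epsilon$ edges, and $\phi$ faces.
Then $v-\epsilon+\phi=1$ and $2k+2\epsilon\equiv2\phi\pmod 4$, so
$k\equiv1-v\pmod 2$. If the cycle lies in the union of two matchings, the
enclosed vertices are matched to each other, so $v$ is even and $k$ is odd. The
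two matchings thus differ by a product of cyclic permutations of odd length,
which is even.
\end{proof}

\subsection{The representation}\label{sec:rep}

If $v$ is a lowest weight vector of the $k$-dimensional irreducible
representation of $\sltwo$, then $v,Xv,\dots,X^{k-1}v$ is a weight basis, with
weights $1-k,3-k,\dots,k-1$, and $X^kv=0$. Write these bases for our three
factors as powers of $x$, $y$, and $z$. The tensor product becomes
$V=\C[x,y,z]/I$, and $X$ acts as multiplication by
\[
\ell=x+y+z .
\]
A monomial of degree $d$ has weight $2(d-n)+1$, so the weights $-1$ and $1$ are
the degrees $n-1$ and $n$.

The operator
\[
T=\sum_{g\in G}\sgn(g)\,g
\]
commutes with $\sltwo$, and $\alpha_G$ is the representation on $TV$. Since $T$
kills the monomials on mirrors, the elements $T\mu$, for $\mu$ a vertex of
$Z_G$, form bases of $TV$ in weights $\pm1$. The equation
$\ell\,T\mu=T(x\mu)+T(y\mu)+T(z\mu)$ then says that $\alpha_G(X)|_{-1}=K_G$.
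All edge weights are $1$, so this weighting is flat.

Other weight bases only rescale the rows and columns. This multiplies the two
alternate products around a face by the same factor, and it multiplies all
terms of the determinant by the same factor. With
Proposition~\ref{prop:sign}, we have proved Theorem~\ref{thm:main} except for
the product formula.

\subsection{Binary forms}\label{sec:forms}

The number $|\det K_G|$ is the order of the cokernel of $K_G$ over $\Z$. Let
$R=\Z[x,y,z]$ and $S=R/\ell R=\Z[y,z]$. From here on, a subscript on $R$, $S$,
or $I$ denotes a degree. The image of $I_n$ in $S_n$ is
\[
J=x^{b+c}S_{a-1}+y^{a+c}S_{b-1}+z^{a+b}S_{c-1},
\]
and
\begin{equation}\label{eq:coker}
\operatorname{coker}K_G=TR_n/(TI_n+\ell\,TR_{n-1})\cong TS_n/TJ .
\end{equation}
To justify the isomorphism, suppose that $\ell f\in TR_n$. Then $G$ acts on $f$
by the sign character, so $f$ contains no monomial on a mirror. The other
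monomials have trivial stabilizers, so $f\in TR_{n-1}$.

Let $\omega=e^{2\pi i/3}$. Choose coordinates $s,t$ in $S\otimes\C$ by
\[
x=s+t,\qquad
(y,z)=\begin{cases}(-t,\,-s)&\text{if }p=1,\\
(\omega s+\omega^2t,\ \omega^2s+\omega t)&\text{if }p=3.\end{cases}
\]
In both cases $\sigma$ exchanges $s$ and $t$. If $p=3$, then $\rho$ sends
$(s,t)$ to $(\omega s,\omega^2t)$, so it multiplies $s^jt^{n-j}$ by
$\omega^{1-j}$.

Let $W=S_{a-1}\otimes\C$ be the space of forms of degree $a-1$. Define
$P\colon S_n\otimes\C\to W$ by keeping one arithmetic progression of
coefficients:
\[
P\Bigl(\sum_jc_j\,s^jt^{n-j}\Bigr)=\sum_{i=0}^{a-1}c_{r+pi}\,s^it^{a-1-i}.
\]
The two operators that we need are
\[
E(f)=P(y^cz^bf),\qquad F(f)=P(x^{b+c}f)\qquad(f\in W).
\]
If $\sigma\in G$, then $n=2r+p(a-1)$, so $P$, $E$, and $F$ commute with
$\sigma$. Put $T'=1-\sigma$ if $\sigma\in G$, and $T'=1$ otherwise. Then
$L=T'S_{a-1}$ is a lattice, and a $\Z$-basis of $L$ is a $\C$-basis of
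$W_G=T'W$. Both $E$ and $F$ preserve $W_G$.

\begin{lemma}\label{lem:coker}
We have $F(L)\subseteq E(L)$ and $\operatorname{coker}K_G\cong E(L)/F(L)$.
\end{lemma}

\begin{proof}
Suppose that $p=1$, so that $T=T'$. Sorting monomials in $y$ and $z$ gives a
$G$-stable decomposition
\[
S_n=y^cz^bS_{a-1}\oplus J',\qquad J'=y^{a+c}S_{b-1}+z^{a+b}S_{c-1},
\]
and $J'$ is the kernel of $P$ on $S_n$. Hence $TS_n=y^cz^bL\oplus TJ'$ and
$TJ=x^{b+c}L+TJ'$. Now apply $P$ to \eqref{eq:coker}.

Suppose that $p=3$. Then $S_n$ is spanned by the monomials in $x,y,z$ with two
exponents at least $a$. Indeed, any other monomial of degree $3a-1$ has two
exponents below $a$ and a third, say that of $x$, above $a$; replace one factor
$x$ by $-y-z$ and repeat. Since $T\rho=T$, it follows that
\[
TS_n=T(y^az^aS_{a-1}),\qquad TJ=T(x^{2a}S_{a-1}).
\]
The map $P$ keeps exactly the $\rho$-invariant monomials in $s,t$. So it is
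injective on $TS_n$, and $PT=P(1+\rho+\rho^2)T'=3PT'$. It therefore carries
$TS_n$ onto $3E(L)$ and $TJ$ onto $3F(L)$, and \eqref{eq:coker} again gives the
result.
\end{proof}

\subsection{Diagonal and triangular factors}

Call an operator $U$ on $W$ \emph{triangular}, with diagonal entries $u_h$, if
the basis
\[
f_h=s^hx^{a-1-h}\qquad(0\le h<a)
\]
satisfies $Uf_h\in u_hf_h+\operatorname{span}(f_0,\dots,f_{h-1})$. Let
$\gamma_i=\binom{a-1}{i}$, and let $D$ be the diagonal operator that multiplies
$s^it^{a-1-i}$ by $\beta_{r+pi}/\gamma_i$.

\begin{lemma}\label{lem:tri}
The operator $E$ is triangular with diagonal entries $\pm p^h$. The operator
$D^{-1}F$ is triangular with diagonal entries $p^h\gamma_h/\beta_h$.
\end{lemma}

\begin{proof}
If $p=1$, then $E$ is $\pm1$. If $p=3$, put $g=(yz)^{h+1}s^h$, a form of degree
$3h+2$, and define a form $\tilde g$ of degree $h$ by
\[
g+\rho g+\rho^2g=3st\,\tilde g(s^3,t^3).
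\]
Since $y^az^af_h=(xyz)^{a-1-h}g$ and $xyz=s^3+t^3$, we have
$Ef_h=x^{a-1-h}\tilde g(s,t)$. At $(s,t)=(1,-1)$ we have $x=0$ and $yz=3$, so
$g=3^{h+1}$ and $\rho g=\rho^2g=0$ there. Thus $\tilde g(1,-1)=-3^h$, which
means that $\tilde g\equiv-3^hs^h\pmod x$. This proves the first claim.

For the second claim, the binomial theorem gives
\begin{equation}\label{eq:binom}
\binom Nh s^hx^{N-h}=\sum_j\binom Nj\binom jh s^jt^{N-j}.
\end{equation}
Since $x^{b+c}f_h=s^hx^{n-h}$, the case $N=n$ shows that
\[
D^{-1}Ff_h=\frac1{\beta_h}\sum_{i=0}^{a-1}\gamma_i\binom{r+pi}{h}s^it^{a-1-i}.
\]
As a polynomial in $i$, the coefficient $\binom{r+pi}{h}$ is $p^h\binom ih$
plus a linear combination of the $\binom ik$ with $k<h$. By \eqref{eq:binom}
with $N=a-1$, the sum is therefore $p^h\gamma_hf_h$ plus a linear combination
of the $f_k$ with $k<h$.
\end{proof}

It remains to take determinants on $W_G$. If $\sigma\in G$, then $D$ also
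commutes with $\sigma$, and $W_G$ has the basis $s^it^{a-1-i}-s^{a-1-i}t^i$
with $i<a/2$. So in all cases
\[
\det D|_{W_G}=\prod_{i=0}^{a/e-1}\frac{\beta_{r+pi}}{\gamma_i}.
\]
Because $s-t=2s-x$, a triangular operator is also triangular, with the same
diagonal entries, in the basis $(s-t)^hx^{a-1-h}$. On this basis $\sigma$ acts
by $(-1)^h$, so $W_G$ is spanned by the vectors with $h=ei+e-1$ and
$0\le i<a/e$. In particular, $E$ is invertible on $W_G$, and the powers of $p$
in Lemma~\ref{lem:tri} cancel between $F$ and $E$. By
Proposition~\ref{prop:sign} and Lemma~\ref{lem:coker},
\[
N_G=\left|\frac{\det F|_{W_G}}{\det E|_{W_G}}\right|
=\prod_{i=0}^{a/e-1}\frac{\beta_{r+pi}}{\gamma_i}\cdot
\frac{\gamma_{ei+e-1}}{\beta_{ei+e-1}} .
\]
The $\gamma$'s cancel as well. This is evident if $e=1$. If $e=2$, it holds
because $\gamma_h=\gamma_{a-1-h}$, and each pair $\{h,a-1-h\}$ has exactly one
odd member and exactly one member below $a/2$. This completes the proof of
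Theorem~\ref{thm:main}. \qed

\begin{remark}
For the $2\times2\times2$ box with $p=3$, we have $f_0=s+t$, $f_1=s$, and
\[
Ff_0=5f_0,\quad Ff_1=3f_1+f_0,\qquad Ef_0=-f_0,\quad Ef_1=-3f_1+f_0 .
\]
So there are $15/3=5$ CSPP's and $3/3=1$ CSTCPP.
\end{remark}

\section{The $q$-enumeration}\label{sec:q}

Let $N(a,b,c)_q$ be the generating function of all plane partitions in the box
by number of cubes, and let $\qbinom nj$ be the Gaussian binomial coefficient.
The argument for $G=1$ deforms to give MacMahon's $q$-formula.

\begin{theorem}
$\displaystyle N(a,b,c)_q=\prod_{i=0}^{a-1}\qbinom{n}{b+i}\Big/\qbinom ni$.
\end{theorem}

\begin{proof}
Work over $\Z[q^{\pm1}]$, and redefine $R$ so that $x$ is central and
$zy=q\,yz$. Left multiplication by $\ell$ on $R/I$ gives the edge from
$x^iy^jz^k$ to $x^iy^jz^{k+1}$ the weight $q^j$, and gives all other edges the
weight $1$. The two alternate products around each hexagon are then in the
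ratio $q$, with the same orientation everywhere. Adding a cube switches the
matching around one hexagon, always in the same direction, so it always
multiplies the weight by $q$ or always by $q^{-1}$. By complementation,
$N(a,b,c)_{1/q}=q^{-abc}N(a,b,c)_q$. In either case,
Proposition~\ref{prop:sign} shows that the determinant is $N(a,b,c)_q$ times a
unit $\pm q^k$.

The substitution $x^if\mapsto(-y-z)^if$ identifies $R/\ell R$ with the
subalgebra generated by $y$ and $z$. The multiples of $y^{a+c}$ and $z^{a+b}$
kill all of its monomials of degree $n$ except $y^{n-b-i}z^{b+i}$ with
$0\le i<a$. The multiples of $x^{b+c}$ give the span of the $(y+z)^{n-h}z^h$
with $0\le h<a$. By the $q$-binomial theorem
$(y+z)^N=\sum_j\qbinom Nj y^{N-j}z^j$, the cokernel is therefore presented by
the $a\times a$ matrix with entries
\[
\qbinom{n-h}{b+i-h}=\qbinom{b+i}{h}\cdot\qbinom{n}{b+i}\Big/\qbinom nh .
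\]
As a polynomial in $q^i$, the factor $\qbinom{b+i}{h}$ is $q^{bh}\qbinom ih$
plus a linear combination of the $\qbinom ik$ with $k<h$, and the matrix
$\bigl(\qbinom ih\bigr)$ is unitriangular. So the determinant of this
presentation is the stated product times a power of $q$.

Two square presentation matrices of one module over an integral domain have the
same determinant up to a unit, by Fitting's lemma \cite[\S20.2]{Eisenbud}. The
two sides of the theorem thus agree up to a factor $\pm q^k$, and both have
constant term $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} G.~E. Andrews, \emph{Plane partitions (III): The weak
Macdonald conjecture}, Invent. Math. \textbf{53} (1979), 193--225.

\bibitem{AS} G.~E. Andrews and D.~W. Stanton, \emph{Determinants in plane
partition enumeration}, European J. Combin. \textbf{19} (1998), 273--282.

\bibitem{CGJL} C.~Chen, A.~Guo, X.~Jin, and G.~Liu, \emph{Trivariate monomial
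complete intersections and plane partitions}, arXiv:1008.1426.

\bibitem{CK} M.~Ciucu and C.~Krattenthaler, \emph{Plane partitions II:
$5\frac12$ symmetry classes}, arXiv:math/9808018.

\bibitem{CN} D.~Cook~II and U.~Nagel, \emph{The weak Lefschetz property,
monomial ideals, and lozenges}, Illinois J. Math. \textbf{55} (2011), 377--395.

\bibitem{DT} G.~David and C.~Tomei, \emph{The problem of the calissons}, Amer.
Math. Monthly \textbf{96} (1989), 429--431.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Springer, 1995.

\bibitem{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and
hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Kasteleyn} P.~W. Kasteleyn, \emph{Graph theory and crystal physics},
in Graph Theory and Theoretical Physics, Academic Press, 1967, 43--110.

\bibitem{Krattenthaler} C.~Krattenthaler, \emph{Plane partitions in the work of
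Richard Stanley and his school}, arXiv:1503.05934.

\bibitem{Kuperberg:perdet} G.~Kuperberg, \emph{Symmetries of plane partitions
and the permanent-determinant method}, J. Combin. Theory Ser. A \textbf{68}
(1994), 115--151.

\bibitem{Kuperberg:roof} G.~Kuperberg, \emph{Four symmetry classes of plane
partitions under one roof}, arXiv:math/9506225.

\bibitem{Kuperberg:coker} G.~Kuperberg, \emph{Kasteleyn cokernels}, Electron.
J. Combin. \textbf{9} (2002), R29.

\bibitem{LZ} J.~Li and F.~Zanello, \emph{Monomial complete intersections, the
weak Lefschetz property and plane partitions}, arXiv:1002.4400.

\bibitem{MacMahon} P.~A. MacMahon, \emph{Combinatory analysis}, vol.~2,
Cambridge University Press, 1916.

\bibitem{MRR82} W.~H. Mills, D.~P. Robbins, and H.~Rumsey, Jr., \emph{Proof of
the Macdonald conjecture}, Invent. Math. \textbf{66} (1982), 73--87.

\bibitem{MRR87} W.~H. Mills, D.~P. Robbins, and H.~Rumsey, Jr.,
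\emph{Enumeration of a symmetry class of plane partitions}, Discrete Math.
\textbf{67} (1987), 43--55.

\bibitem{Okada} S.~Okada, \emph{Enumeration of symmetry classes of alternating
sign matrices and characters of classical groups}, J. Algebraic Combin.
\textbf{23} (2006), 43--69.

\bibitem{Percus} J.~K. Percus, \emph{One more technique for the dimer problem},
J. Math. Phys. \textbf{10} (1969), 1881--1884.

\bibitem{Proctor} R.~A. Proctor, \emph{Odd symplectic groups}, Invent. Math.
\textbf{92} (1988), 307--332.

\bibitem{Rosengren} H.~Rosengren, \emph{New proofs of determinant evaluations
related to plane partitions}, arXiv:1204.3424.

\bibitem{Stanley} R.~P. Stanley, \emph{Symmetries of plane partitions}, J.
Combin. Theory Ser. A \textbf{43} (1986), 103--113.

\bibitem{Stroganov} Yu.~G. Stroganov, \emph{A new way to deal with
Izergin--Korepin determinant at root of unity}, arXiv:math-ph/0204042.

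\end{thebibliography}

\end{document}
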